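\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sph}{\mathbb S}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\av}{av}
\renewcommand{\Re}{\operatorname{Re}}
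\renewcommand{\Im}{\operatorname{Im}}

\title{Skyrmions in ferromagnetic films of arbitrary thickness:\\ existence and asymptotics for the three-dimensional micromagnetic energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the stray field alone stabilizes skyrmions in the three-dimensional micromagnetic model of a uniaxial film. The stray field is treated exactly, the magnetization may vary across the film, and competitors may contain Bloch points. For every thickness and sufficiently weak anisotropy, the energy has a smooth absolute minimizer of degree one in an explicit range of applied fields. For every thickness, every quality factor $Q\ge1$ and every degree $|d|\ge12$, it has smooth local minimizers just below the field $h_d=1-(Q+\frac12)/|d|$. At every field between zero and the saturation magnetization, sufficiently thin films with $Q\geq1$ carry smooth absolute minimizers of both positive and negative degree. In each case we find the size, the energy and the profile to leading order.
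\end{abstract}

\tableofcontents

\section{Introduction}

Magnetic skyrmions are particle-like states of a ferromagnetic film in which the magnetization covers the sphere a nonzero number of times. In two dimensions the exchange energy is scale invariant, and its minimizers of given degree are the rational maps of Belavin and Polyakov \cite{BP}. Another interaction must therefore select the size of a skyrmion. One candidate is the Dzyaloshinskii--Moriya interaction (DMI), which requires broken inversion symmetry. Another is the stray field, which is present in every magnet. States stabilized by the stray field include the classical bubble domains \cite{Thiele} and the hard bubbles, which have high winding numbers and survive in stronger fields than ordinary ones \cite{MS}. Dipolar skyrmions and antiskyrmions with charges up to ten have recently been observed \cite{Heigl,Hassan}. Their standard quantitative description rests on an ansatz that does not vary across the film \cite{BLB}.

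The rigorous theory is two-dimensional as well. For local energies with DMI, Melcher \cite{Melcher} proved existence in degree one, and D\"oring and Melcher \cite{DM} studied the limit of dominant exchange. Muratov, Simon and Slastikov \cite{MSS} obtained minimizers of higher degree in bounded domains. Uniqueness and symmetry in degree one were established by Di Fratta, Muratov, Simon and Slastikov \cite{DMSS}, see also Li \cite{Li}.

The work closest to ours is that of Bernand-Mantel, Muratov and Simon \cite{BMS}. They included the nonlocal stray field, showed that it can stabilize a skyrmion without DMI, and determined the asymptotic profile by means of a rigidity estimate for harmonic maps of degree one. Their result has three restrictions. The magnetization is independent of the thickness variable. The stray field is replaced by its first-order expansion in the thickness \cite{KMN}. Finally, the energy is unbounded below, so that it is minimized under the additional constraint $\int|\nabla m|^2<16\pi$. This leaves open whether the micromagnetic energy itself has skyrmions, in particular when the film is not thin.

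That question is of a different nature, because in three dimensions the degree is not protected by the energy. A skyrmion is then a tube joining the two faces of the film. The tube can be cut by a pair of point singularities, called Bloch points, at finite cost, and every unit of length that is removed releases an energy close to $8\pi$. For the Dirichlet integral this phenomenon is described by minimal connections and the relaxed energy \cite{BCL,BBC}. Attainment of the infimum among continuous maps of the ball was proved only very recently, by Tao, Zhou and Zou \cite{TZZ}. Their theorem does not cover lower order terms, and we do not use it. We are not aware of a published existence theorem for skyrmions of the three-dimensional energy with the exact stray field.

\subsection{Informal discussion of results}

We prove three such theorems, none of which involves DMI. Let $t$ be the thickness, $Q$ the quality factor and $h$ the applied field.

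Theorem \ref{thm:one} concerns degree one. For every $t$ and small $Q$, a smooth Bloch skyrmion minimizes the energy in its whole homotopy class, for fields slightly above the value $1-Q$ at which the uniform state becomes unstable. No constraint other than the degree is imposed. Theorem \ref{thm:high} holds for every $t$ and every $Q\ge1$. It produces stable skyrmions and antiskyrmions of all high degrees. They emerge with zero radius at an explicit field which depends neither on the thickness nor on the exchange stiffness. Theorem \ref{thm:thin} covers every field $0<h<1$ in sufficiently thin films and again gives absolute minimizers.

In the first two theorems the skyrmion is much narrower than the film is thick, which is the opposite of the situation in \cite{BMS}. Per unit length, a tube of radius $R$ then has an energy $8\pi|d|-cR^2$. The magnetic charges at its two ends add a Coulomb energy of order $R^3$, and this term selects the radius.

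The proofs share a mechanism that replaces topological protection. If a horizontal slice is close to a rational map of degree $d$ in a weak sense, then its Dirichlet energy is at least $8\pi|d|$, whatever its own degree is. Thus Bloch points bring no gain as long as \emph{every} slice stays close to such a map. This is a weakly closed condition, so we can minimize under it. We then show that it is inactive and that the minimizer is smooth.

Inactivity requires lower bounds that are sharp to order $R^3$. In degree one we use the rigidity theorem of \cite{BMS}. In higher degree its direct analogue is false \cite{DSW,Rupflin}, and it would not control the $L^2$-norms that occur here. Instead we attach a Lagrange multiplier to the Bogomolny equation. This turns the lower order terms into an exactly quadratic form, which we then evaluate on the tangent space to the rational maps.

All three theorems are asymptotic, in that the radius is small compared with the exchange length. In Theorem \ref{thm:high} we obtain local minimizers only, and we do not estimate the length of the field interval. Skyrmions of degree one in thick films with $Q\ge1$ remain out of reach.

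\subsection{Outline of the paper}

The results are stated in Section \ref{sec:main}. Section \ref{sec:prot} contains the existence and regularity argument and an estimate for the stray field. Theorems \ref{thm:one}, \ref{thm:high} and \ref{thm:thin} are proved in Sections \ref{sec:one}, \ref{sec:high} and \ref{sec:thin}, which are independent of each other. Two explicit computations are deferred to the appendix. In each part the statements come first and their proofs follow.

\section{Main results}\label{sec:main}

\subsection{The energy and the admissible class}

We measure lengths in units of the exchange length and fields in units of the saturation magnetization. The film is $\Omega_t:=\R^2\times(0,t)$, with points $(x,z)$. The magnetization $m=(m',m_3):\Omega_t\to\Sph^2$ tends to $-e_3$ at infinity, and the applied field is $-he_3$. We always write $u:=m+e_3$ and extend $u$ by zero to $\R^3$. Note that $|u|^2=2u_3$. The stray field of $u$ and its energy are
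\begin{align}\label{eq:D}
 H[u]:=-\nabla\Delta^{-1}\nabla\cdot u,\qquad D(u):=\int_{\R^3}|H[u]|^2=\int_{\R^3}\frac{|\xi\cdot\mathcal Fu(\xi)|^2}{|\xi|^2}\frac{\dd\xi}{(2\pi)^3}.
\end{align}
The uniform state $-e_3$ generates the field $e_3$ inside the film. Relative to that state, the stray field energy is therefore $D(u)-2\int u_3$ and the Zeeman energy is $2h\int u_3$. The micromagnetic energy is thus
\begin{align}\label{eq:E}
 E(m):=\int_{\Omega_t}\Big(|\nabla m|^2+Q|m'|^2-(1-h)|u|^2\Big)+D(u)
\end{align}
on the class $\cA:=\{m:\Omega_t\to\Sph^2:\ u\in H^1(\Omega_t;\R^3)\}$. Its Euler--Lagrange equations are Brown's equations
\begin{align}\label{eq:brown}
 m\times\big(\Delta m-Q(m',0)+(1-h)e_3+H[u]\big)=0\ \text{ in }\Omega_t,\qquad \partial_zm=0\ \text{ on }\partial\Omega_t.
\end{align}

For $m\in\cA$ the map $z\mapsto u(z):=u(\cdot,z)$ is continuous into $L^2(\R^2)$. Almost every slice $m(z)$ lies in $\cH:=\{v:\R^2\to\Sph^2:\ v+e_3\in H^1\}$ and has an integer degree \cite{BN},
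\[
 \cN(v):=\frac1{4\pi}\int_{\R^2}v\cdot(\partial_1v\times\partial_2v)\dd x .
\]
We set
\[
 \cA_d:=\{m\in\cA:\ \cN(m(z))=d\text{ for almost every }z\}.
\]
This class contains all continuous configurations of finite energy and degree $d$ that tend to $-e_3$ uniformly. We call $m\in\cA_d$ a \emph{stable skyrmion of degree $d$} if it has the following two properties.
\begin{enumerate}[(a)]
\item The map $m$ is of class $C^1$ up to the boundary and $C^\infty$ in $\Omega_t$, tends to $-e_3$ uniformly as $|x|\to\infty$, and solves \eqref{eq:brown}.
\item We have $E(m)\le E(\tilde m)$ for all $\tilde m\in\cA$ for which $\sup_z\|\tilde m(z)-m(z)\|_{L^2(\R^2)}$ is small enough.
\end{enumerate}
The competitors in (b) may have Bloch points and slices of any degree. In particular, $m$ is a local minimizer in $H^1$. The energy is invariant under horizontal translations and under rotations about the vertical axis acting on both $x$ and $m'$. We refer to these as \emph{rigid motions}.

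Throughout, $n:=|d|\geq1$ and $\varsigma:=\operatorname{sign}d$. Identifying $\R^2$ with $\C$, we define
\[
 \Sigma(\zeta):=\frac{(2\Re\zeta,\ 2\varsigma\Im\zeta,\ 1-|\zeta|^2)}{1+|\zeta|^2},\qquad \Phi_d(x):=\Sigma(x^n).
\]
With $B(v):=\partial_1v+\varsigma\,v\times\partial_2v$ we have the Bogomolny identity
\begin{align}\label{eq:bog}
 \int_{\R^2}|\nabla v|^2\dd x=8\pi\varsigma\,\cN(v)+\int_{\R^2}|B(v)|^2\dd x.
\end{align}
The finite energy solutions of $B(v)=0$ of degree $d$ are the maps $\Sigma\circ f$ with $f$ rational of degree $n$ \cite{BP}. We call them rational maps of degree $d$.

\subsection{Statement of the results}

The Bloch profiles of degree one are $\Phi_\pm(x):=(\pm2x^\perp,1-|x|^2)/(1+|x|^2)$.

\begin{thm}\label{thm:one}
Let $t>0$ and let $I\subset(0,1)$ be compact. There is $Q_0>0$ such that for $0<Q<Q_0$, $\theta\in I$ and
\[
 h=1-Q+\frac{\theta Q}{3|\log Q|}
\]
the energy $E$ attains its minimum over $\cA_1$, and every minimizer $m$ is a stable skyrmion. As $Q\to0$ we have
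\[
 E(m)=8\pi t-\pi^3R^3(1+o(1)),\qquad R:=\frac{4(1-\theta)}{3\pi^2}\,Qt .
\]
After a translation and along a subsequence, $m(R\,\cdot,z)$ converges to $\Phi_+$ or to $\Phi_-$ in $L^2_{\mathrm{loc}}(\R^2)$, uniformly in $z$.
\end{thm}

For the second theorem we need two constants. Let $w:=\Phi_d+e_3$ with $n\ge3$. In the notation of Section \ref{sec:not}, we put
\begin{align}\label{eq:AS}
 A_n:=\|w\|^2=\frac{4\pi^2}{n\sin(\pi/n)},\qquad S_n:=\int_{\R^2}\frac{|\hat w_3|^2-|e_k\cdot\hat w'|^2}{|k|}\dd k .
\end{align}
Lemma \ref{lem:S} shows that $S_n>0$.

\begin{thm}\label{thm:high}
Let $t>0$ and $Q\ge1$. Assume that $d\le-3$, or that $d\ge12$, or that $d\ge3$ and $Q\ge10$. Put
\[
 h_d:=1-\frac{Q+\frac12}{|d|}.
\]
There is $\eps_0>0$ such that $E$ has a stable skyrmion $m$ of degree $d$ for every $h\in(h_d-\eps_0,h_d)$. As $h\uparrow h_d$ we have
\[
 E(m)=8\pi|d|t-\tfrac12S_nR^3(1+o(1)),\qquad R:=\frac{2A_n}{3S_n}\,t\,(h_d-h),
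\]
and after a rigid motion $m(R\,\cdot,z)\to\Phi_d$ in $L^2(\R^2)$, uniformly in $z$.
\end{thm}

For the third theorem let $\Gamma(s):=(1-e^{-s})/s$ and define on $L^2(\R^2;\R^3)$ the quadratic form
\begin{align}\label{eq:p}
 p(w):=Q\|w'\|^2-(1-h)\|w\|^2+\int_{\R^2}\Big(\big(1-\Gamma(|k|)\big)|e_k\cdot\hat w'|^2+\Gamma(|k|)|\hat w_3|^2\Big)\dd k .
\end{align}
Let $\cR_d$ be the set of rational maps of degree $d$ in $\cH$, and let $\gamma_d:=\inf_{\phi\in\cR_d}p(\phi+e_3)$.

\begin{thm}\label{thm:thin}
Let $Q\ge1$ and $0<h<1$, and fix a sign. Among the integers of that sign with $\gamma_d<0$, let $d$ be the one of least modulus. It exists and satisfies
\begin{align}\label{eq:dbounds}
 \frac{Q}{1-h}<|d|\le1+\frac{Q+\frac12}{1-h}.
\end{align}
For all sufficiently small $t$ the energy $E$ attains its minimum over $\cA_d$, and every minimizer $m$ is a stable skyrmion. As $t\to0$ we have $E(m)=8\pi|d|t+\gamma_dt^3+o(t^3)$. After a translation and along a subsequence, $m(t\,\cdot,z)$ converges in $L^2(\R^2)$, uniformly in $z$, to a map $\phi\in\cR_d$ with $p(\phi+e_3)=\gamma_d$.
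\end{thm}

\begin{remark}
There are no absolute minimizers of degree $d\ne0$ for $h\ge1$ or $h<0$, whatever the thickness. For $h\geq1$, \eqref{eq:bog} gives $E>8\pi|d|t$ on $\cA_d$, while shrinking tubes approach this value. For $h<0$, a reversed disc of large radius $L$ has energy at most $4\pi thL^2+O(L)$, because $D(u)\le\|u\|^2$. Hence the range of fields in Theorem \ref{thm:thin} is optimal up to the endpoint $h=0$. In films of any thickness, the fields $h_d$ of Theorem \ref{thm:high} accumulate at the upper bound $h=1$.
\end{remark}

\subsection{Notation}\label{sec:not}

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and the scalar product of $L^2$ over the domain of the function. The horizontal Fourier transform is $\hat w(k)=\int e^{-ik\cdot x}w\dd x$. The measure $\mathrm dk$ includes the factor $(2\pi)^{-2}$, and $e_k:=k/|k|$. Polar coordinates are $x=re^{i\psi}$, and a function $f(r)e^{ij\psi}$ is said to have \emph{mode} $j$. The average over the thickness is denoted by $\av$. We put $\lambda:=1-h$. The constants $C,c>0$ may depend on the parameters that are held fixed in the theorem being proved.

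\section{Topological protection in three dimensions}\label{sec:prot}

\subsection{From slices to stable skyrmions}

We rescale all lengths by a factor $\rho$ and keep the names $m$, $u$, $\cA$ and $\cA_d$. The film becomes $\Omega_\tau$ with $\tau:=t/\rho$. In terms of the Dirichlet excess $X(v):=\int_{\R^2}|\nabla v|^2-8\pi n$, the energy is $E=8\pi nt+\rho^3\cE$, where
\begin{align}\label{eq:cE}
 \cE(m):=\frac1{\rho^2}\Big(\int_0^\tau X(m(z))\dd z+\|\partial_zu\|^2\Big)+\cP(u),\qquad \cP(u):=Q\|u'\|^2-\lambda\|u\|^2+D(u).
\end{align}
In this subsection the parameters vary in such a way that
\begin{align}\label{eq:regime}
 \rho\to0,\qquad 1\le\tau\le C/\rho,\qquad 0<\lambda<Q\le C .
\end{align}

Fix a weight $0<\varpi\le1$ on $\R^2$ and let $\|w\|_*^2:=\int|w|^2\varpi$. Let $\cM$ be a set of rational maps of degree $d$ which is compact for the associated distance $\dist_*$, and assume that $|\nabla\phi|^2\le K\varpi$ for all $\phi\in\cM$.

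\begin{lemma}\label{lem:prot}
For $v\in\cH$ and $\phi\in\cM$ we have
\begin{align}\label{eq:grad}
 \|\nabla(v-\phi)\|^2\le X(v)+K\|v-\phi\|_*^2 .
\end{align}
There is $\sigma_0>0$ such that $\dist_*(v,\cM)\le\sigma_0$ implies $X(v)\ge0$. If in addition $X(v)\le\sigma_0$, then $\cN(v)=d$.
\end{lemma}

For a fixed $\sigma\in(0,\sigma_0]$ we define
\[
 \cU:=\Big\{m\in\cA:\ \sup_z\dist_*(m(z),\cM)\le\sigma\Big\}.
\]
Thus $X(m(z))\ge0$ for almost every $z$ whenever $m\in\cU\cup\cA_d$.

\begin{prop}\label{prop:transfer}
Let $\cK$ be either $\cU$ or $\cU\cup\cA_d$, and let $e\in\R$. Assume the following in the limit \eqref{eq:regime}.
\begin{enumerate}[(i)]
\item We have $\inf_\cU\cE\le e+o(1)$.
\item Every sequence of parameters and of maps $m\in\cK$ with $\cE(m)\le e+o(1)$ satisfies
\[
 \cE(m)\to e,\qquad \rho\sup_z\|u(z)\|^2\to0,\qquad \int_0^\tau X(m(z))\dd z+\|\partial_zu\|^2\to0,
\]
and after rigid motions $\sup_z\dist_*(m(z),\cM)\to0$.
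\end{enumerate}
Then for small $\rho$ the minimum of $\cE$ over $\cK$ is attained, and every minimizer is a stable skyrmion of degree $d$. If $\cK=\cU\cup\cA_d$, the minimizers over $\cK$ and over $\cA_d$ therefore coincide.
\end{prop}

We rely on the small energy regularity theorem for almost minimizers, see Hardt and Kinderlehrer \cite{HK} and Huber \cite[Sections 3--6]{Huber}. Let $m\in H^1(B_{2r};\Sph^2)$ on a ball in $\R^3$. Suppose that
\begin{align}\label{eq:almost}
 \int_{B_s(y)}|\nabla m|^2\le\int_{B_s(y)}|\nabla\tilde m|^2+\epsilon s^2
\end{align}
whenever $\tilde m$ is sphere-valued and agrees with $m$ outside $B_s(y)\subset B_{2r}$. If $r^{-1}\int_{B_{2r}}|\nabla m|^2+\epsilon r$ is below a universal constant, then $m$ is H\"older continuous on $B_{cr}$, with a bound depending only on $r$. If moreover $\Delta m+|\nabla m|^2m\in L^q$ for all $q<\infty$, then $m$ is of class $H^2\cap C^{1,\alpha}$ near the center.

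\begin{proof}[Proof of Lemma \ref{lem:prot}]
Let $\delta:=v-\phi$, so that $2\phi\cdot\delta=-|\delta|^2$. Integrating by parts with $\Delta\phi=-|\nabla\phi|^2\phi$, as in \cite[Lemma A.4]{BMS} and \cite{LM}, gives
\[
 X(v)=\|\nabla\delta\|^2-\int|\delta|^2|\nabla\phi|^2 .
\]
This proves \eqref{eq:grad}. The formula for the degree yields
\[
 |\cN(v)-d|\le C\big(\|\delta\|_*+\|\nabla\delta\|+\|\nabla\delta\|^2\big).
\]
If $\|\delta\|_*\le\sigma_0$ and $X(v)\le\sigma_0$ with $\sigma_0$ small, the right-hand side is less than one. Then $\cN(v)=d$, and $X(v)\ge0$ by \eqref{eq:bog}. If $X(v)>\sigma_0$, there is nothing to prove.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:transfer}]
\emph{Step 1: Existence.}
By (i) we can choose levels $e_\rho\to e$ with $e_\rho>\inf_\cU\cE$. The conclusions of (ii) hold uniformly on $\cK\cap\{\cE\le e_\rho\}$, since otherwise they would fail along a sequence. Fix a small $\rho$. After rigid motions, a minimizing sequence $m_i$ in $\cK$ lies in $\cU$ and satisfies $\sup_z\|u_i(z)\|^2\le1/\rho$. It is bounded in $H^1$, so we may assume $u_i\rightharpoonup u$ weakly and pointwise almost everywhere. Every slice converges weakly in $L^2$, and $\cM$ is compact. Hence $m\in\cU$.

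Let $r_i:=u_i-u$. As $\cE$ is a quadratic form in $u$ plus a constant, and as $Q>\lambda$, we have
\[
 \cE(m_i)=\cE(m)+\rho^{-2}\|\nabla r_i\|^2+\cP(r_i)+o(1)\ge\cE(m)+\rho^{-2}\|\nabla r_i\|^2-\lambda\|r_{i,3}\|^2+o(1).
\]
The constraint gives $r_{i,3}=\frac12|r_i|^2+r_i\cdot u$, and $\|r_i\cdot u\|\to0$ by dominated convergence. Ladyzhenskaya's inequality on each slice gives $\|r_i\|_{L^4}^4\le C\rho^{-1}\|\nabla r_i\|^2$. Thus $\cE(m)\le\liminf\cE(m_i)$ for small $\rho$, and $m$ is a minimizer.

\emph{Step 2: Local minimality.}
Let $m$ be any minimizer. After a rigid motion, $\sigma':=\sup_z\dist_*(m(z),\cM)$ tends to zero with $\rho$. All maps whose slices are within $L^2$-distance $\sigma/2$ of those of $m$ then lie in $\cU$. This proves (b) and the weak form of \eqref{eq:brown}.

\emph{Step 3: Regularity.}
If $\tilde m$ differs from $m$ only in a ball of radius $s\le\sigma/8$, then $\tilde m\in\cU$. The operator $H$ is bounded on $L^q$ for $1<q<\infty$, and $\|u\|_{L^3}^3\le2\tau\sup_z\|u(z)\|^2\le C\rho^{-2}$. Hence
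\[
 \rho^2\big(\cP(\tilde u)-\cP(u)\big)\le C\rho^2\big(\|u\|_{L^3}\|\tilde u-u\|_{L^{3/2}}+\|\tilde u-u\|^2\big)\le C\rho^{4/3}s^2 .
\]
After even reflection across the two faces, $m$ therefore satisfies \eqref{eq:almost} with $\epsilon=C\rho^{4/3}$ on small balls. By \eqref{eq:grad} and $|\nabla\phi|^2\le K$, every ball with center in $\overline\Omega_\tau$ and radius $2r\le\frac12$ satisfies
\[
 \frac1r\int_{B_{2r}}|\nabla m|^2\le\frac Cr\Big(\int_0^\tau X(m(z))\dd z+\|\partial_zu\|^2\Big)+C(\sigma'^2+r^2).
\]
We choose first $r$ and then $\rho$ small. The regularity theorem shows that $m$ is uniformly H\"older continuous and locally $C^{1,\alpha}$ up to the boundary. Inside the film $H[u]$ is locally as regular as $u$, so Schauder estimates give $m\in C^\infty(\Omega_\tau)$.

Uniform continuity and $u\in L^2$ imply that $u\to0$ uniformly at infinity. All slices are therefore homotopic and have the same degree. Some slice has $X\le\sigma_0$, so this degree is $d$ by Lemma \ref{lem:prot}.
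\end{proof}

\subsection{The stray field of a narrow tube}

For $w\in L^2(\R^2;\R^3)$ and $\kappa\ge0$ we define the contributions of the volume charges and of the two ends,
\[
 V_\kappa(w):=\int_{|k|>\kappa}|e_k\cdot\hat w'|^2\dd k,\qquad S_{\kappa,\tau}(w):=\int_{|k|>\kappa}\frac{1-e^{-\tau|k|}}{|k|}\big(|\hat w_3|^2-|e_k\cdot\hat w'|^2\big)\dd k .
\]

\begin{lemma}\label{lem:stray}
Let $u\in H^1(\Omega_\tau;\R^3)$, $z_0\in[0,\tau]$, $w:=u(z_0)$ and $\omega:=\sqrt\tau\,\|\partial_zu\|$. Then $\sup_z\|u(z)-w\|\le\omega$, and for all $\kappa>0$
\begin{align}\label{eq:stray}
 D(u)\ge\int_0^\tau V_\kappa(u(z))\dd z+S_{\kappa,\tau}(w)-\frac C\kappa\big(\|w\|+\omega\big)\omega
\end{align}
with a universal constant $C$. If $u$ is independent of $z$, then $D(u)=\tau V_0(w)+S_{0,\tau}(w)$.
\end{lemma}

\begin{proof}
The first claim is the Cauchy--Schwarz inequality. Fix $k\ne0$ and let $a(z):=e_k\cdot\hat u'(k,z)$ and $c(z):=\hat u_3(k,z)$, both extended by zero. Denote by $\check a$ and $\check c$ their Fourier transforms in $z$. The integrand in \eqref{eq:D} equals
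\[
 |\check a|^2+\frac{|\xi_3\check c|^2-|\xi_3\check a|^2+2|k|\Re\big(\check a\,\overline{\xi_3\check c}\big)}{|k|^2+\xi_3^2}.
\]
Thus $D(u)=\int D_k\dd k$ with $D_k\ge0$ and $D_k=\int|a|^2\dd z+\Theta(a,c)$.

The quadratic form $\Theta$ pairs the measures $\mathrm da$, $\mathrm dc$ and $|k|\,a\dd z$ through the kernel $e^{-|k||z-z'|}/(2|k|)$. The measure $|k|\,a\dd z$ is paired only with $\mathrm dc$. The associated bilinear form is therefore bounded by $C/|k|$ times the product of the total variations of its arguments. For constants $a_0$, $c_0$ on $(0,\tau)$ the mixed term vanishes by symmetry, and
\[
 \Theta(a_0,c_0)=\frac{1-e^{-\tau|k|}}{|k|}\big(|c_0|^2-|a_0|^2\big).
\]
This proves the last claim. In general we take $(a_0,c_0):=(a,c)(z_0)$. The difference $(a-a_0,c-c_0)$, extended by zero, has total variation at most $C\omega_k$, where $\omega_k^2:=\tau\int_0^\tau|\partial_z\hat u(k,z)|^2\dd z$. Hence
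\[
 |\Theta(a,c)-\Theta(a_0,c_0)|\le\frac C{|k|}\big(|\hat w(k)|+\omega_k\big)\omega_k .
\]
We integrate over $|k|>\kappa$ and discard $D_k\ge0$ for the remaining $k$.
\end{proof}

\section{Skyrmions of degree one}\label{sec:one}

In this section $d=1$, the thickness is fixed and $Q\to0$. We take $\rho:=R$ from Theorem \ref{thm:one}, and we set $\ell:=|\log Q|$ and $b:=3\pi^2/(4(1-\theta))$. Then $\tau=b/Q$ and $\tau\lambda=b-b\theta/(3\ell)$. With $Y:=\rho^{-2}\|\partial_zu\|^2$, the energy reads
\begin{align}\label{eq:E1}
 \cE(m)=\frac\tau{\rho^2}\av X+Y+\frac{b\theta}{3\ell}\av\|u'(z)\|^2-\tau\lambda\av\|u_3(z)\|^2+D(u),
\end{align}
where $\tau/\rho^2$ is comparable to $Q^{-3}$. We apply Proposition \ref{prop:transfer} with
\[
 \cM=\{\Phi_+,\Phi_-\},\qquad \varpi=(1+|x|^2)^{-2},\qquad \cK=\cU\cup\cA_1,\qquad e=-\pi^3 .
\]

We use three results from \cite{BMS}. The first is the rigidity theorem \cite[Theorem 2.4]{BMS}: for every $v\in\cH$ of degree one there are $O\in\mathrm{SO}(3)$, $s>0$ and $y\in\R^2$ with
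\begin{align}\label{eq:rigid}
 \big\|\nabla\big(v-O\Phi_1((\cdot-y)/s)\big)\big\|^2\le CX(v).
\end{align}
The second is \cite[Lemma A.5]{BMS}: for $k\ne0$ we have $\hat\Phi_{1,3}=4\pi K_0(|k|)$ and $\hat\Phi_1'=-4\pi iK_1(|k|)e_k$, where $K_0$ and $K_1$ are the modified Bessel functions. In particular,
\begin{align}\label{eq:BPint}
 \|\Phi_{1,3}+1\|^2=4\pi,\qquad \int\frac{|\hat\Phi_{1,3}|^2}{|k|}\dd k=8\pi\int_0^\infty K_0^2=2\pi^3 .
\end{align}
The third is \cite[Lemma A.6]{BMS}, after a rotation of the target. For large $L$ there is a map $\Phi^L\in\cH$ of degree one which equals $\Phi_+$ on $B_{\sqrt L}$, has divergence-free in-plane part, and satisfies
\begin{align}\label{eq:trunc}
 X(\Phi^L)\le CL^{-2},\qquad \|(\Phi^L)'\|^2\le8\pi\log L+C,\qquad \|\Phi^L_3-\Phi_{1,3}\|^2\le CL^{-1}.
\end{align}

\begin{lemma}\label{lem:apriori}
If $Q$ is small and $m\in\cK$ has $\cE(m)\le0$, then
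\[
 \av X\le CQ^3,\qquad Y\le C,\qquad \av\|u'(z)\|^2\le C\ell,\qquad \av\|u_3(z)\|^2\le C .
\]
\end{lemma}

\begin{lemma}\label{lem:slice1}
Along a sequence $Q\to0$, let $v\in\cH$ have degree one and let $w:=v+e_3$. Assume that $X(v)\le CQ^3$, $\|w'\|^2\le C\ell$ and $c\le\|w_3\|\le C$. After translations and along a subsequence, there are $s>0$ and a rotation $O$ about $e_3$ such that $\phi:=O\Phi_1(\cdot/s)$ satisfies
\[
 \|\nabla(v-\phi)\|+\|v-\phi\|_*+\|v_3-\phi_3\|\to0,\qquad \|w'\|^2\ge(12\pi s^2-o(1))\,\ell .
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:apriori}]
Let $\bar u:=\av u$ and $\tilde u:=u-\bar u$. Then $D(\tilde u)\le\|\tilde u\|^2\le\tau^2\|\partial_zu\|^2=t^2Y$. Since $D(\bar u)\le2D(u)+2D(\tilde u)$, the number $\vartheta:=\min\{\frac12,\frac1{8t^2}\}$ satisfies
\[
 D(u)\ge\vartheta D(\bar u)-Y/4 .
\]
Let $k_0:=\vartheta/(2b+2)$, so that $\tau k_0\ge1$ for small $Q$. The last claim of Lemma \ref{lem:stray} gives
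\[
 \vartheta D(\bar u)\ge\frac\vartheta{2k_0}\int_{|k|\le k_0}|\hat{\bar u}_3|^2\dd k\ge(b+1)\|\bar u_3\|^2_{L^2(\R^2)}-C(1+\av X).
\]
Here the frequencies $|k|>k_0$ were estimated by the Dirichlet energy. Moreover, $\av\|u_3(z)\|^2\le\|\bar u_3\|_{L^2(\R^2)}^2+t^2Y/\tau$. Inserting these bounds into \eqref{eq:E1}, we find for small $Q$ that
\[
 \cE(m)\ge cQ^{-3}\av X+\frac Y2+\frac{b\theta}{3\ell}\av\|u'(z)\|^2+\av\|u_3(z)\|^2-C .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:slice1}]
Let $\chi:=O\Phi_1(\cdot/s)$ be given by \eqref{eq:rigid}, where we translate $y$ to the origin. At this point $O$ and $s$ depend on $Q$. For every $\kappa>0$ we have
\begin{align}\label{eq:hf}
 \big\|1_{\{|k|>\kappa\}}(\hat w-\hat\chi)\big\|\le CQ^{3/2}/\kappa .
\end{align}
With $\beta:=(O_{31},O_{32})$ we also have, for $k\neq0$,
\begin{align}\label{eq:chi3}
 |\hat\chi_3|^2=16\pi^2s^4\big(O_{33}^2K_0^2(s|k|)+(\beta\cdot e_k)^2K_1^2(s|k|)\big).
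\end{align}

The scale $s$ is bounded above. Indeed, $\|\nabla\chi_3\|^2=8\pi/3$, and the frequencies $|k|\le k_1$ contribute at most $Ck_1^2+o(1)$ to this, because $\|w_3\|\le C$. If $s\to\infty$, the frequencies $|k|>k_1$ contribute $o(1)$. For small $k_1$ this is a contradiction.

Next we control the tilt $\beta$. We have $|\hat w_3|\le\|w_3\|_{L^1}=\frac12\|w\|^2\le C\ell$. Take $\kappa:=Q^{3/4}$ and compare $\hat w_3$ with $\hat\chi_3$ on the annulus $\kappa<|k|<2\kappa$. Since $K_1(r)\sim1/r$ as $r\to0$, \eqref{eq:hf} and \eqref{eq:chi3} give $s|\beta|\le CQ^{3/4}\ell$. The second term in \eqref{eq:chi3} therefore contributes at most $Cs^2|\beta|^2(\ell+|\log s|)\to0$ to the integral over $|k|>\kappa$. On $|k|\le\kappa$, both $\hat w_3$ and $s^2K_0(s|k|)$ tend to zero in $L^2$. We conclude that
\[
 \big\|w_3-O_{33}(\Phi_{1,3}+1)(\cdot/s)\big\|\to0 .
\]
As $\|w_3\|\ge c$ and $w_3\ge0$, it follows that $s\ge c$, $\beta\to0$ and $O_{33}\to1$.

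We pass to a subsequence along which $s$ and $O$ converge, and call the limiting map $\phi$. Then $\nabla(v-\phi)\to0$ and $v_3-\phi_3\to0$ in $L^2$. Any local limit of $v$ is sphere-valued and differs from $\phi$ by a constant, so it equals $\phi$. Hence $\|v-\phi\|_*\to0$. Finally, \eqref{eq:hf} with $\kappa:=Q^{3/2}$ gives
\[
 \|w'\|\ge\big\|1_{\{|k|>\kappa\}}\hat\chi'\big\|-C,\qquad \big\|1_{\{|k|>\kappa\}}\hat\chi'\big\|^2=(8\pi s^2+o(1))|\log\kappa| .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
\emph{Step 1: Upper bound.}
We test with the $z$-independent map $\Phi^L$ for $L:=Q^{-3/2}\ell$. It lies in $\cU$ for small $Q$. By \eqref{eq:trunc}, the first term in \eqref{eq:E1} tends to zero, the third is at most $4\pi b\theta+o(1)$, and the fourth is $-4\pi b+o(1)$. There are no volume charges, and the multiplier in $S_{0,\tau}$ is bounded by both $1/|k|$ and $\tau$. Hence $\sqrt D\le\sqrt{2\pi^3}+C\sqrt{\tau/L}$ by \eqref{eq:BPint}. Since $4\pi b(1-\theta)=3\pi^3$, we obtain $\cE\le-\pi^3+o(1)$. This is (i).

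\emph{Step 2: Reduction to one slice.}
Let $m\in\cK$ with $\cE(m)\le-\pi^3+o(1)$. Lemma \ref{lem:apriori} gives $\omega^2=t\rho Y\le CQ$, and therefore $\sup_z\|u(z)\|^2\le C\ell$. It also gives $\int_0^\tau X\dd z+\|\partial_zu\|^2\le CQ^2$.

Choose a slice $v=m(z_0)$ with $X(v)\le\av X$. It has degree one, by definition of $\cA_1$ or by Lemma \ref{lem:prot}. The averages $\av\|u'(z)\|^2$ and $\av\|u_3(z)\|^2$ differ by $o(1)$ from the corresponding squared norms of $w:=v+e_3$. We apply \eqref{eq:stray} with $\kappa:=Q^{1/4}$, for which the error term is $o(1)$. Since $\tau\ge4/\kappa$ and $V_\kappa(u(z))\ge\frac12V_\kappa(w)-\omega^2$, we arrive at
\begin{align}\label{eq:lb1}
 \cE(m)\ge\frac{b\theta}{3\ell}\|w'\|^2-b\|w_3\|^2+(1-e^{-\tau\kappa})\int_{|k|>\kappa}\frac{|\hat w_3|^2}{|k|}\dd k+\frac{V_\kappa(w)}\kappa-o(1).
\end{align}

\emph{Step 3: Conclusion.}
By \eqref{eq:lb1} we have $\|w_3\|\ge c$ and $V_\kappa(w)\to0$. Lemma \ref{lem:slice1}, Fatou's lemma and \eqref{eq:BPint} now give, along a subsequence,
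\[
 \liminf\cE(m)\ge2\pi^3s^3-3\pi^3s^2 .
\]
The right-hand side is at least $-\pi^3$, with equality only for $s=1$. Thus $s=1$ and $\cE(m)\to-\pi^3$. Since $V_\kappa(w)\to0$, we have $e_k\cdot\hat\phi'=0$, so that $O$ is a rotation by $\pm\pi/2$ and $\phi\in\cM$. All other slices are within $\omega\to0$ of $v$. This verifies (ii), and Proposition \ref{prop:transfer} proves the theorem.
\end{proof}

\section{Skyrmions of high degree}\label{sec:high}

Throughout this section $Q$ and $d$ are as in Theorem \ref{thm:high}, and $\lambda_n:=(Q+\frac12)/n<Q$. We apply Proposition \ref{prop:transfer} with $\cM=\{\Phi_d\}$, $\varpi=1$ and $\cK=\cU$.

\subsection{The energy per unit length}

At the field $h_d$, the lower order energy per unit length of a tube is the quadratic form
\[
 P(w):=Q\|w'\|^2+V_0(w)-\lambda_n\|w\|^2 .
\]
Let $\cB=\partial\bar\partial^{-1}$ be the Beurling transform, whose multiplier is $\bar k/k$. For $U=w_1+iw_2$ we have
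\[
 2|k|\,e_k\cdot\hat w'=\bar k\,\hat U(k)+k\,\overline{\hat U(-k)},
\]
and therefore
\begin{align}\label{eq:V}
 V_0(w)=\tfrac12\|U\|^2+\mathfrak b(U),\qquad \mathfrak b(U):=\tfrac12\Re\int U\,\cB U\dd x .
\end{align}
The bilinear form $\int U_1\cB U_2$ is symmetric and bounded by $\|U_1\|\|U_2\|$. It vanishes on a pair of modes unless their sum is $2$.

For $v=\Sigma\circ f$ put $l:=\log|f|$ and $U:=2f/(1+|f|^2)$. Then $v_1+iv_2$ equals $U$ if $d>0$ and $\bar U$ if $d<0$. Moreover,
\begin{align}\label{eq:nualpha}
 |v'|^2=\nu(l):=\cosh^{-2}l,\qquad |v+e_3|^2=\alpha(l):=\frac4{1+e^{2l}},\qquad \alpha'=-2\nu .
\end{align}
With $W:=\nu-\alpha/n$ we obtain
\begin{align}\label{eq:Psplit}
 P(v+e_3)=(Q+\tfrac12)\int W(l)\dd x+\mathfrak b(v_1+iv_2).
\end{align}
For $f=x^n$ we have $\mathrm dx=\frac{2\pi}ne^{2l/n}\dd l$ after integration in the angle. An integration by parts shows that $\int W(l)\dd x=0$. The term $\mathfrak b$ vanishes too, since $d\ne1$. Hence $P(\phi+e_3)=0$ for all $\phi$ in the four-dimensional manifold $\cO$ obtained from $\Phi_d$ by rigid motions and dilations. This is the origin of the formula for $h_d$.

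We write $p_0:=1/(1+r^{2n})$, $q_0:=1-p_0$ and $U_0:=2\sqrt{p_0q_0}\,e^{in\psi}$. Away from the origin, every vector field tangent to $\Phi_d$ has the form
\[
 T\eta:=\frac{\mathrm d}{\mathrm ds}\Big|_{s=0}\Sigma(x^ne^{s\eta}),\qquad |T\eta|=|U_0||\eta|,
\]
with a complex-valued function $\eta$. The corresponding variation of $U$ is
\begin{align}\label{eq:U1}
 U_1=U_0(p_0\eta-q_0\bar\eta).
\end{align}
Since $\Sigma$ is conformal, $B(\Sigma\circ f)=\mathrm d\Sigma(f)[2\bar\partial f]$. The linearization $B'$ of $B$ at $\Phi_d$ therefore satisfies $B'(T\eta)=2T(\bar\partial\eta)$. If $T\eta\in L^2$ and $\bar\partial\eta=0$, integrability at zero and at infinity forces
\begin{align}\label{eq:kernel}
 \eta=\sum_{j=-n}^{n-2}\eta_j,\qquad \eta_j=c_jx^j .
\end{align}
The fields $\xi_j:=T\eta_j$ are mutually orthogonal. Those with $j=0$ and $j=-1$ span the tangent space of $\cO$.

\begin{lemma}\label{lem:mult}
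There are bounded functions $G:\R^2\to\R^3$ and $\mu:\R^2\to\R$, both tending to zero at infinity and with $G\in L^2$, such that for all $v\in\cH$ and $\delta:=v-\Phi_d$
\begin{align}\label{eq:mult}
 P(v+e_3)=2\langle G,B(v)\rangle+\cQ(\delta),\qquad \cQ(\delta):=P(\delta)-2\varsigma\langle G,\delta\times\partial_2\delta\rangle-\int\mu|\delta|^2 .
\end{align}
\end{lemma}

\begin{lemma}\label{lem:hess}
If $\eta\ne0$ has the form \eqref{eq:kernel} with $c_0=c_{-1}=0$, then $\cQ(T\eta)>0$.
\end{lemma}

\begin{prop}\label{prop:coerc}
There are $\sigma,c,C>0$ such that the following holds for all sufficiently small $\rho,\kappa>0$. If $v\in\cH$ satisfies $\|v-\Phi_d\|\le\sigma$ and $w:=v+e_3$, then
\begin{align}\label{eq:coerc}
 \frac{X(v)}{2\rho^2}+Q\|w'\|^2+V_\kappa(w)-\lambda_n\|w\|^2\ge c\dist^2_{L^2}(v,\cO)-C(\rho^2+\kappa^3).
\end{align}
\end{prop}

\begin{proof}[Proof of Lemma \ref{lem:mult}]
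\emph{Step 1: The force.}
Since $P(\Phi_d+e_3)=0$, we have $P(v+e_3)=2\langle F,\delta\rangle+P(\delta)$ for some $F\in L^2$. By \eqref{eq:V} and Lemma \ref{lem:beur}, $|F|\le C(1+r)^{-n}$. Write $F\cdot T\eta=\Re(\mathfrak f\eta)$, so that $|\mathfrak f|\le C|U_0|(1+r)^{-n}$.

The local terms of $P$ contribute a radial function to $\mathfrak f$. By \eqref{eq:U1}, the term $\mathfrak b$ contributes the modes $\pm(2d-2)$. As $|2d-2|>n$, we get
\begin{align}\label{eq:moments}
 \int\mathfrak f\,x^j\dd x=0\qquad\text{for }-n\le j\le n .
\end{align}
For $j=0$ we used that $P$ vanishes on $\cO$. The integrals converge absolutely because $n\ge3$.

\emph{Step 2: The multiplier.}
Let $g(x):=\frac1\pi\int\mathfrak f(\zeta)(\zeta-x)^{-1}\dd\zeta$, so that $\bar\partial g=-\mathfrak f$. Expanding the kernel at zero and at infinity and using \eqref{eq:moments}, we find
\[
 g(x)=\frac{x^n}\pi\int\frac{\mathfrak f(\zeta)\,\zeta^{-n}}{\zeta-x}\dd\zeta=\frac{x^{-n-1}}\pi\int\frac{\mathfrak f(\zeta)\,\zeta^{n+1}}{\zeta-x}\dd\zeta .
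\]
The first integral is bounded, and the second is $O(r^{-1/2})$ at infinity. Hence $|g|\le C|U_0|(1+r)^{-3/2}$.

Define a tangent field $G$ by $G\cdot T\zeta=\frac12\Re(g\zeta)$ for all $\zeta\in\C$. Then $|G|\le C(1+r)^{-3/2}$. For $\eta\in C_c^\infty(\C\setminus\{0\})$ we have
\[
 \langle G,B'(T\eta)\rangle=\Re\int g\,\bar\partial\eta=\langle F,T\eta\rangle .
\]
Points have zero capacity, so this identity extends to all tangent fields in $H^1$. For a normal field $a\Phi_d$ we have $B'(a\Phi_d)=(\partial_1a)\Phi_d-a\,\partial_1\Phi_d$. With $\mu:=F\cdot\Phi_d+G\cdot\partial_1\Phi_d$ it follows that
\[
 \langle F,\delta\rangle=\langle G,B'\delta\rangle+\int\mu\,\Phi_d\cdot\delta\qquad\text{for all }\delta\in H^1(\R^2;\R^3).
\]
Now \eqref{eq:mult} follows from the identities $B(v)=B'\delta+\varsigma\,\delta\times\partial_2\delta$ and $2\Phi_d\cdot\delta=-|\delta|^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:hess}]
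Let $\eta_+$ and $\eta_-$ be the parts of $\eta$ with $j>0$ and $j<0$. Put
\[
 f_s:=x^n\,\frac{1+s\eta_-}{1-s\eta_+},\qquad v_s:=\Sigma\circ f_s .
\]
The numerator of $f_s$ is a monic polynomial of degree $n$, and the denominator has degree at most $n-2$. Hence $s\mapsto v_s+e_3$ is smooth into $H^1$ near $s=0$, with derivative $T\eta$ there. Since $B(v_s)=0$, \eqref{eq:mult} shows that $\cQ(T\eta)$ is the coefficient of $s^2$ in $P(v_s+e_3)$. We compute this coefficient from \eqref{eq:Psplit} and
\begin{align}\label{eq:logf}
 \log(f_s/x^n)=s\eta+\tfrac12s^2(\eta_+^2-\eta_-^2)+O(s^3)\qquad(x\neq0).
\end{align}

\emph{Step 1: The local term.}
The function $\eta_+^2-\eta_-^2$ has angular mean zero. The coefficient of $s^2$ in $\int W$ is therefore $\frac12\int W''(l)(\Re\eta)^2\dd x$, where $l=n\log r$. The angular mean of $(\Re\eta)^2$ is
\[
 \tfrac12\sum_j|c_j|^2r^{2j}+\sum_{j>0}\Re(c_jc_{-j}).
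\]
We have $W''=\nu''+2\nu'/n$ and $r^{2j}\dd x=\frac{2\pi}ne^{\beta l}\dd l$ with $\beta:=(2j+2)/n\in(-2,2)$. Integration by parts gives
\[
 \int W''r^{2j}\dd x=\beta\Big(\beta-\frac2n\Big)\int\nu\,r^{2j}\dd x=\frac{4j(j+1)}{n^2}\int|U_0|^2r^{2j}\dd x .
\]
The case $j=0$ shows that the mixed terms drop out. The local term thus contributes
\begin{align}\label{eq:local}
 (Q+\tfrac12)\sum_j\frac{j(j+1)}{n^2}\|\xi_j\|^2>0 .
\end{align}

\emph{Step 2: The nonlocal term for $d<0$.}
Write $U=U_0+sU_1+s^2U_2+\dots$ for the expansion along $f_s$. The modes of $U_1$ lie in $[0,2n]$ and those of $U_2$ in $[-n,3n]$. In the coefficient of $s^2$ in $\mathfrak b(\bar U)$, every pair of modes therefore has a sum that is at most zero. This coefficient vanishes, which proves the lemma for $d<0$.

\emph{Step 3: The nonlocal term for $d>0$.}
Now the coefficient is $\mathfrak b(U_1)+\Re\int U_2\cB U_0$. Let
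\[
 J:=\{-n,\,1-n,\,2-n,\,n-2\},\qquad Z:=\sum_{j\in J}\|\xi_j\|^2 .
\]
Only the modes $0$, $1$ and $2$ of $U_1$ enter $\mathfrak b(U_1)$. By \eqref{eq:U1} they are $U_0p_0\eta_{-n}$, $U_0p_0\eta_{1-n}$ and $U_0(p_0\eta_{2-n}-q_0\bar\eta_{n-2})$. Since $p_0^2+q_0^2\le1$, we get $|\mathfrak b(U_1)|\le Z/2$.

For $f=x^ne^\zeta$ we have
\[
 \frac U{U_0}=\frac{e^\zeta}{p_0+q_0e^{\zeta+\bar\zeta}}=1+(p_0\zeta-q_0\bar\zeta)+\tfrac12(p_0\zeta-q_0\bar\zeta)^2-\tfrac12p_0q_0(\zeta+\bar\zeta)^2+O(|\zeta|^3).
\]
We insert \eqref{eq:logf}. Only the mode $2-n$ of $U_2$ pairs with $U_0$, and this mode equals
\[
 -U_0\,p_0q_0\big(\eta_{1-n}^2+2\eta_{-n}\eta_{2-n}+2\eta_{-n}\bar\eta_{n-2}\big).
\]
The bracket has modulus at most $\sqrt2\sum_{j\in J}|\eta_j|^2$. Also $|U_0|p_0q_0=\frac12\sqrt{p_0q_0}\,|U_0|^2$. By Lemma \ref{lem:beur},
\[
 \Big|\int U_2\cB U_0\Big|\le\frac{\sqrt2\,n}{4(n-2)}Z .
\]
In view of \eqref{eq:local}, it suffices that
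\begin{align}\label{eq:cond}
 (Q+\tfrac12)\min_{j\in J\setminus\{-1\}}\frac{j(j+1)}{n^2}>\frac12+\frac{\sqrt2\,n}{4(n-2)} .
\end{align}
For $n\ge4$ the minimum is $(n-2)(n-3)/n^2$. It increases with $n$, while the right-hand side decreases. For $(n,Q)=(12,1)$ the two sides are $0.9375$ and less than $0.925$. For $(n,Q)=(4,10)$ they are $1.3125$ and less than $1.21$. For $(n,Q)=(3,10)$ the minimum is $2/9$, and they are $7/3$ and less than $1.57$. Thus \eqref{eq:cond} holds in all cases of the theorem.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:coerc}]
\emph{Step 1: Reduction.}
We take $\sigma\le\sigma_0$. If $X(v)>\sigma_0$, then \eqref{eq:coerc} holds for small $\rho$, because all other terms are bounded. By Lemma \ref{lem:prot} we may thus assume that $\cN(v)=d$, so that $X(v)=\|B(v)\|^2$.

For small $\sigma$, the distance from $v$ to $\cO$ is attained at a map whose dilation factor lies in $[\frac12,2]$. A rigid motion and a dilation change $\rho$, $\kappa$ and $\sigma$ by bounded factors only. We may therefore assume that this map is $\Phi_d$. Then $\delta:=v-\Phi_d$ is orthogonal to the tangent space of $\cO$.

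Let $V^\kappa:=V_0-V_\kappa$. The function $U_0$ has integral zero and $r^{1/2}U_0\in L^1$. Hence $|\hat U_0|\le C|k|^{1/2}$ and $V^\kappa(\Phi_d+e_3)\le C\kappa^3$, so that
\[
 V^\kappa(w)\le V^\kappa(\delta)+C\kappa^{3/2}\|\delta\|+C\kappa^3 .
\]
Moreover, $2\langle G,B(v)\rangle\ge-X(v)/(4\rho^2)-4\rho^2\|G\|^2$. By \eqref{eq:mult} and Young's inequality, it remains to find $M,c>0$ such that
\begin{align}\label{eq:claim}
 MX(v)+\cQ(\delta)-V^\kappa(\delta)\ge c\|\delta\|^2
\end{align}
whenever $\|\delta\|$ and $\kappa$ are small.

\emph{Step 2: Proof of \eqref{eq:claim}.}
Suppose that \eqref{eq:claim} fails with $M=i$ and $c=1/i$ for maps $v_i$, where $s_i:=\|\delta_i\|\to0$ and $\kappa_i\to0$. We have
\[
 |\cQ(\delta_i)-V^{\kappa_i}(\delta_i)|\le Cs_i^2+Cs_i\|\nabla\delta_i\| .
\]
Together with \eqref{eq:grad}, this gives $X(v_i)=o(s_i^2)$ and $\|\nabla\delta_i\|\le Cs_i$. Along a subsequence, $\zeta_i:=\delta_i/s_i$ converges weakly in $H^1$ to some $\zeta$. We divide the identities $2\Phi_d\cdot\delta_i=-|\delta_i|^2$ and $B(v_i)=B'\delta_i+\varsigma\delta_i\times\partial_2\delta_i$ by $s_i$ and pass to the limit. This shows that $\zeta$ is tangent to $\Phi_d$ and that $B'\zeta=0$. Hence $\zeta=T\eta$ with $\eta$ as in \eqref{eq:kernel}, and $c_0=c_{-1}=0$ by orthogonality.

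The third component $\zeta_{i,3}=(\Phi_d+e_3)\cdot\zeta_i+\frac12s_i|\zeta_i|^2$ converges strongly in $L^2$. The terms in $\cQ$ that contain $G$ or $\mu$ converge, since these functions vanish at infinity. Finally, $\liminf V_{\kappa_i}(\zeta_i)\ge V_0(\zeta)$. As $\|\zeta_i\|=1$, we obtain
\[
 0\ge\liminf_{i\to\infty}\big(\cQ(\zeta_i)-V^{\kappa_i}(\zeta_i)\big)\ge\cQ(\zeta)+(Q-\lambda_n)\big(1-\|\zeta\|^2\big).
\]
The right-hand side is positive, by Lemma \ref{lem:hess} if $\zeta\ne0$ and by $Q>\lambda_n$ if $\zeta=0$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:high}}

Let $\eps:=h_d-h$, so that $\lambda=\lambda_n+\eps$. We take $\rho:=R$, which gives $\eps\tau A_n=\frac32S_n$. We take $\sigma$ from Proposition \ref{prop:coerc} and set $e:=-S_n/2$. By Lemma \ref{lem:stray}, the $z$-independent map $\Phi_d$ has energy
\[
 \cE(\Phi_d)=-\eps\tau A_n+S_{0,\tau}(\Phi_d+e_3)\to-\tfrac12S_n .
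\]
This is hypothesis (i) of Proposition \ref{prop:transfer}.

To verify (ii), let $m\in\cU$. The norms $\|u(z)\|$ are uniformly bounded. Put
\[
 Y:=\rho^{-2}\|\partial_zu\|^2,\qquad Z:=\int_0^\tau\dist^2_{L^2}(m(z),\cO)\dd z,\qquad \kappa:=\rho^{2/5}.
\]
Choose $z_0$ and $\phi\in\cO$ with $\|m(z_0)-\phi\|^2\le Z/\tau$, where $\phi$ is a nearest point to $m(z_0)$. Let $s\in[\frac12,2]$ be its dilation factor. Since $\omega^2=t\rho Y$, we have
\begin{align}\label{eq:osc}
 \sup_z\|m(z)-\phi\|\le C\sqrt{\rho(Y+Z)} .
\end{align}
The function $\phi+e_3$ is integrable, and $\kappa\to0$ while $\kappa\tau\to\infty$. Hence $S_{\kappa,\tau}(\phi+e_3)=s^3S_n+o(1)$. Using \eqref{eq:osc} and $\sqrt\rho/\kappa=\rho^{1/10}$, we find
\begin{align*}
 S_{\kappa,\tau}(u(z_0))-\frac C\kappa\big(\|u(z_0)\|+\omega\big)\omega&\ge s^3S_n-o(1)(1+Y+Z),\\
 \eps\int_0^\tau\|u(z)\|^2\dd z&\le\tfrac32s^2S_n+o(1)(1+Y+Z).
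\end{align*}
We now insert \eqref{eq:stray} into \eqref{eq:cE} and apply \eqref{eq:coerc} on almost every slice. The accumulated error is $C\tau(\rho^2+\kappa^3)=O(\rho^{1/5})$. The result is
\[
 \cE(m)\ge\frac1{2\rho^2}\int_0^\tau X(m(z))\dd z+\frac Y2+\frac c2Z+S_n\Big(s^3-\frac32s^2\Big)-o(1).
\]
The polynomial $s^3-\frac32s^2$ is at least $-\frac12$ for $s>0$, with equality only at $s=1$. If $\cE(m)\le e+o(1)$, it follows that $\cE(m)\to e$ and $s\to1$, and that $\rho^{-2}\int X$, $Y$ and $Z$ all tend to zero. By \eqref{eq:osc}, a rigid motion gives $\sup_z\|m(z)-\Phi_d\|\to0$. Thus (ii) holds, and Proposition \ref{prop:transfer} proves the theorem. \qed

\section{Thin films in an arbitrary field}\label{sec:thin}

Here $Q\ge1$ and $\lambda=1-h\in(0,1)$ are fixed. We take $\rho:=t$, so that $\tau=1$. By Lemma \ref{lem:stray}, the form $p$ in \eqref{eq:p} is the restriction of $\cP$ to $z$-independent fields. We have $\Gamma(|k|)\ge(1+\lambda)/2$ for small $|k|$, and the other frequencies are controlled by the gradient. Hence
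\begin{align}\label{eq:pcoerc}
 p(w)\ge c\|w\|^2-C\|\nabla w\|^2\qquad\text{for all }w\in H^1(\R^2;\R^3).
\end{align}
In particular $\gamma_d>-\infty$.

\begin{lemma}\label{lem:degree}
We have $\gamma_d\ge0$ if $n\le Q/\lambda$, and $\gamma_d<0$ if $n>(Q+\frac12)/\lambda$.
\end{lemma}

This shows that the degree $d$ in Theorem \ref{thm:thin} exists and satisfies \eqref{eq:dbounds}. We fix it from now on.

\begin{lemma}\label{lem:compact}
Let $v_i\in\cH$ have degree $d$, with $X(v_i)\to0$ and $\limsup p(v_i+e_3)\le\gamma_d$. After translations, a subsequence converges in $H^1$ to some $\phi\in\cR_d$ with $p(\phi+e_3)=\gamma_d$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:degree}]
The first claim follows from a level set argument of Carleman's type, see \cite{PS}. Let $\phi=\Sigma\circ f\in\cR_d$, so that $f(\infty)=\infty$. Let $a(l)$ be the area of $\{\log|f|<l\}$. This set contains all $n$ zeros of $f$, so the flux of $\nabla\log|f|$ through its boundary is $2\pi n$. The coarea formula, the Cauchy--Schwarz inequality and the isoperimetric inequality give $2\pi n\,a'\ge4\pi a$. With $\nu$ and $\alpha$ as in \eqref{eq:nualpha}, we get
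\[
 \|\phi'\|^2=\int\nu a'\dd l\ge\frac2n\int\nu a\dd l=\frac1n\int\alpha a'\dd l=\frac1n\|\phi+e_3\|^2 .
\]
Hence $p(\phi+e_3)\ge(Q/n-\lambda)\|\phi+e_3\|^2$.

For the second claim, note that $n\ge2$, so that $w:=\Phi_d+e_3\in L^2$. The computation following \eqref{eq:Psplit} gives $\|w'\|^2=\|w\|^2/n$ and $V_0(w)=\frac12\|w'\|^2$. Since $\Gamma(\infty)=0$, we conclude that
\[
 \lim_{s\to0}s^{-2}p\big(w(\cdot/s)\big)=\Big(\frac{Q+\frac12}n-\lambda\Big)\|w\|^2<0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:compact}]
By \eqref{eq:pcoerc}, the functions $w_i:=v_i+e_3$ are bounded in $H^1$. We use the profile decomposition \cite{Gerard,HmK}. Along a subsequence there are points $y_i^j$, with $|y_i^j-y_i^{j'}|\to\infty$ for $j\ne j'$, such that $w_i(\cdot+y_i^j)\rightharpoonup w^j$ and $\sum_j\|\nabla w^j\|^2\le8\pi n$. Moreover, the remainder $w_i-\sum_{j\le J}w^j(\cdot-y^j_i)$ tends to zero in $L^4$ as first $i\to\infty$ and then $J\to\infty$.

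The condition $B(v_i)\to0$ passes to weak limits. Every nonzero profile is therefore of the form $w^j=\phi^j+e_3$, where $\phi^j\in\cR_{\varsigma n_j}$ and $\sum_jn_j\le n$. In particular there are only finitely many of them, and the full remainder $r_i$ tends to zero in $L^4$. The constraints $w_{i,3}=\frac12|w_i|^2$ and $w^j_3=\frac12|w^j|^2$ then show that $r_{i,3}\to0$ in $L^2$. As $p$ is a bounded, translation invariant quadratic form, we obtain
\[
 0>\gamma_d\ge\sum_jp(w^j)+\limsup_{i\to\infty}p(r_i)\ge\sum_jp(w^j)+(Q-\lambda)\limsup_{i\to\infty}\|r_i\|^2 .
\]
Thus some profile has $p(w^j)<0$. By the choice of $d$ it has $n_j=n$, so it is the only profile. Since $p(w^j)\ge\gamma_d$, equality holds and $r_i\to0$ in $L^2$. The Dirichlet energies converge as well, so the convergence is strong in $H^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:thin}]
By Lemma \ref{lem:compact}, the infimum $\gamma_d$ is attained. Let $\cM$ be the set of minimizers $\phi$ for which $y\mapsto\int_{B_1(y)}|\phi+e_3|^2$ is maximal at $y=0$. Every minimizer has a translate in $\cM$, and $\cM$ is compact in $H^1$ by the same lemma. The small energy estimate for harmonic maps \cite{SU} then gives $\sup_{\cM}\|\nabla\phi\|_\infty<\infty$.

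We apply Proposition \ref{prop:transfer} with $\varpi=1$, $\cK=\cU\cup\cA_d$ and $e=\gamma_d$. Every $\phi\in\cM$ has $\cE(\phi)=\gamma_d$, which gives (i).

Let $m\in\cK$ with $\cE(m)\le\gamma_d+o(1)$. The bounded quadratic forms $\cP(u)$ and $\av p(u(z))$ agree on $z$-independent fields. By Poincar\'e's inequality they differ by at most $C\|u\|\|\partial_zu\|$. Hence
\begin{align}\label{eq:lb3}
 \cE(m)\ge\av\Big(\frac{X(m(z))}{t^2}+p(u(z))\Big)+\frac{\|\partial_zu\|^2}{2t^2}-Ct^2\|u\|^2 .
\end{align}
Together with \eqref{eq:pcoerc} and $X\geq0$, this gives $\|u\|\le C$ and $\av X+\|\partial_zu\|^2\le Ct^2$.

Choose a slice $v$ on which the integrand in \eqref{eq:lb3} does not exceed its average. Then $p(v+e_3)\le\gamma_d+o(1)$, and $X(v)\le Ct^2$ by \eqref{eq:pcoerc}. This slice has degree $d$, by definition of $\cA_d$ or by Lemma \ref{lem:prot}. By Lemma \ref{lem:compact}, translates of $v$ approach $\cM$ and $p(v+e_3)\to\gamma_d$. It follows that $\cE(m)\to\gamma_d$. All other slices are within $L^2$-distance $Ct$ of $v$. This verifies (ii) and concludes the proof.
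\end{proof}

\appendix
\section{Appendix}

In this appendix $n\ge3$ and $U_0=f_0(r)e^{in\psi}$, where $f_0=2\sqrt{p_0q_0}=2r^n/(1+r^{2n})$.

\begin{lemma}\label{lem:beur}
We have
\[
 |\cB U_0|+|\cB\bar U_0|\le C(1+r)^{-n},\qquad \sqrt{p_0q_0}\,|\cB U_0|\le\frac n{2(n-2)} .
\]
\end{lemma}

\begin{lemma}\label{lem:S}
The constant $S_n$ in \eqref{eq:AS} is independent of the sign of $d$ and positive.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:beur}]
We solve $\bar\partial g=U_0$ and $\bar\partial g=\bar U_0$ in polar coordinates and apply $\partial$. This gives
\begin{align*}
 \cB U_0&=\Big(f_0-2(n-1)r^{n-2}\int_r^\infty\frac{2s}{1+s^{2n}}\dd s\Big)e^{i(n-2)\psi},\\
 \cB\bar U_0&=\Big(f_0-2(n+1)r^{-n-2}\int_0^r\frac{2s^{2n+1}}{1+s^{2n}}\dd s\Big)e^{-i(n+2)\psi}.
\end{align*}
The first bound follows by inspection. Since $1+s^{2n}\ge2s^n$, the subtracted term in the first line lies in $[0,2a]$, where $a:=(n-1)/(n-2)>1$. As $0\le f_0\le1$, we obtain
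\[
 \sqrt{p_0q_0}\,|\cB U_0|\le\tfrac12f_0(2a-f_0)\le a-\tfrac12=\frac n{2(n-2)} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:S}]
We have $w_3=2p_0\ge1$ on the unit disc, and $w_3\ge0$ everywhere. The mean square distance between two points of that disc is one. By Jensen's inequality,
\[
 \int\frac{|\hat w_3|^2}{|k|}\dd k=\frac1{2\pi}\iint\frac{w_3(x)w_3(y)}{|x-y|}\dd x\dd y\ge\frac\pi2 .
\]
As in \eqref{eq:V}, and because $d\ne1$, the in-plane term in $S_n$ equals $\frac12\int|\hat U_0|^2/|k|\dd k$ for either sign of $d$. Functions $g$ of mode $n$ satisfy $\|\nabla g\|\ge n\|g/r\|$. By duality, $\|\hat U_0/|k|\|\le\|rU_0\|/n$. For $n\ge3$ we also have
\[
 \|U_0\|^2=\frac{A_n}n\le\frac{15.3}n,\qquad \|rU_0\|^2=\frac{4\pi}n\,\frac{2\pi/n}{\sin(2\pi/n)}\le\frac{30.5}n .
\]
By the Cauchy--Schwarz inequality, the in-plane term is at most $11/n^2<\pi/2$.
\end{proof}

\end{document}
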